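\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\f}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Hess}{{\rm Hess}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title{Foliations of Gauss rank three on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give normal forms for all codimension one holomorphic foliations on $\PP^n$ whose Gauss map has rank at most three. This completes the classification of degenerate foliations on $\PP^4$ and determines the rational solutions of $\det\Hess u=0$ in three variables.
\end{abstract}

\maketitle

\section{Introduction}

The local theory of projective varieties with degenerate Gauss map goes back to Segre \cite{S} and Griffiths--Harris \cite{GH}; see \cite{AG} for an account. We are concerned with codimension one foliations on $\PP^n$ whose leaves are such varieties. The \textit{rank} of a foliation is the dimension of the image of its Gauss map, and the foliation is \textit{degenerate} if its rank is less than $n$. Degenerate foliations are the exceptional case in the work of Cerveau--Lins Neto on the space of foliations of degree two \cite{CLn}, and in that of Pereira--Yuzvinsky on completely reducible members of pencils \cite{PY}. See \cite{ACL} for recent work on the Gauss map of a foliation.

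A foliation of rank one is a pencil of hyperplanes. By \cite{CLn}, a foliation of rank two on $\PP^3$ is a linear pull-back from $\PP^2$ or has a first integral
\[
\frac{w_0+f_0(y_0,y_1)}{w_1+f_1(y_0,y_1)},
\]
with $f_0,f_1$ rational and homogeneous of degree one. In rank three, Fassarella \cite{Fa} proved that a degenerate foliation on $\PP^4$ either has a rational first integral or belongs to a list of foliations by cones, joins and bands. His theorem leaves the foliations in the first alternative undetermined, and it does not cover $n\ge5$.

We solve the problem in rank three completely. Theorem \ref{T:main} states that, for every $n\ge 3$, a foliation $\f$ on $\PP^n$ has rank at most three if and only if one of the following holds:
\begin{enumerate}
\item $\f$ is a linear pull-back of a foliation on $\PP^3$;
\item $\f$ is the pull-back of an arbitrary foliation on a surface by a rational map of one of five explicit forms;
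\item $\f$ has a rational first integral of one of seven explicit forms.
\end{enumerate}
Most of the geometry lies in the third class. It contains pencils built from the chords of a twisted cubic and depending on arbitrary rational functions, two families of pencils of joins of conics, and a pencil of symmetric determinantal cubics on $\PP^6$. It follows that a foliation of rank three is either tangent to a foliation by linear spaces of codimension two or a linear pull-back from $\PP^6$, and that $6$ is optimal.

Cerveau \cite[\S4]{C} found the rational solutions of $\det\Hess u=0$ in two variables and observed that no general description was available from three variables on. The polynomial solutions in three variables are due to de Bondt--van den Essen \cite{BE}. Theorem \ref{T:hess} lists all rational solutions in three variables, and more generally all rational functions, in any number of variables, whose Hessian has rank at most two.

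Two of our tools hold in every rank: Theorem \ref{T:focal} on the focal points of the leaves, and Proposition \ref{P:vertex} on foliations by cones. We do not obtain a classification in rank four or more. The idea of comparing the focal points of a leaf with those of the fibers of the Gauss map is taken from \cite{Fa}. Other debts are indicated where they occur.

Notation is fixed in \S\ref{S:basic}, and \S\ref{S:planes} collects facts on foliations by linear spaces. In \S\ref{S:deg} we prove the two general results and find the possible leaves in rank three. The examples and the classification are in \S\ref{S:three}, and the application to Hessians is in \S\ref{S:hess}.

\section{Basic Definitions}\label{S:basic}

We work over $\CC$ and write $\PP^n=\PP(V)$. A codimension one foliation $\f$ is given by a homogeneous integrable form $\sum A_idz_i$ with $\sum z_iA_i=0$. Its \textit{Gauss map} is $(A_0:\dots:A_n):\PP(V)\dashrightarrow\PP(V^*)$.

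Suppose $\f$ has rank $r<n$. By \cite[Lemma 1 and Proposition 1]{Fa}, the second fundamental form of the leaf through a general point has rank $r-1$. The general fibers of the Gauss map are unions of open subsets of $(n-r)$-planes, contained in leaves and tangent to the kernel of that form. We denote by $\G$ the foliation formed by these planes.

We use two standard facts. If $\f$ is tangent to the fibers of a dominant rational map $\phi$ with irreducible general fiber, then $\f$ is a pull-back by $\phi$ \cite[Lemma 2.2]{CLLPT}. If $\f$ has infinitely many algebraic leaves, it has a rational first integral \cite{Jou}. By Stein factorization and L\"uroth's theorem it is then given by a pencil $M_t=\{P_0+tP_1=0\}$ with irreducible general member, and we say that $\f$ \textit{is a pencil}.

\section{Foliations by \textit{k}-Planes}\label{S:planes}

A \textit{foliation by $k$-planes} is an irreducible closed family of $k$-planes having exactly one member through a general point. A point is \textit{fundamental} if infinitely many members contain it. The total space of the family maps birationally to $\PP^n$, and we exploit this through two standard lemmas.

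\begin{lemma}\label{L:contract}
Let $\pi$ be a holomorphic map between $n$-manifolds which is injective outside a proper analytic subset. Then the restriction of $\pi$ to any component of its critical locus has rank at most $n-2$.
\end{lemma}

\begin{proof}
Near a point isolated in its fiber, $\pi$ is a finite covering of degree one, hence an isomorphism. So every critical point lies on a positive dimensional component of a fiber, and this component consists of critical points.
\end{proof}

\begin{lemma}\label{L:blowup}
Let $\pi:\Lambda\to\PP^n$ be a birational morphism from a smooth variety, and $D$ a prime divisor with image $T$ of codimension $c\ge2$. If $D$ has multiplicity $c-1$ in the ramification divisor, then $\pi$ induces a birational map from $D$ to the projectivized normal bundle of the smooth part of $T$. For a given $T$ there is at most one such $D$.
\end{lemma}

\begin{proof}
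The valuation of $D$ is reached by successively blowing up its centers \cite[Lemma 2.45]{KM}. The first blow-up has discrepancy $c-1$ and every further one increases the discrepancy. So one blow-up suffices.
\end{proof}

\begin{theorem}[Kummer \cite{Kum}; see also \cite{C}]\label{T:kummer}
A foliation by lines on $\PP^3$ either consists of the chords of a twisted cubic, or is a union of pencils of lines, one in each plane through a fixed line.
\end{theorem}

In the second case the fundamental set is a single point, or the union of the fixed line and the centers of the pencils. The next statement is a case of Ran's classification \cite{Ran}. We deduce it in the form that we need.

\begin{proposition}\label{P:ran}
A foliation by $(n-2)$-planes on $\PP^n$, $n\ge3$, is given by the fibers of one of the following maps:
\begin{enumerate}
\item $\big(s,\ \sum a_i(s)z_i/\sum b_i(s)z_i\big)$, where $s$ is a quotient of linear forms and $a_i,b_i\in\CC(s)$;
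\item the map to $\PP^2$ given by the $2\times 2$ minors of a $2\times3$ matrix of linear forms.
\end{enumerate}
\end{proposition}

\begin{proof}
By a dimension count, a general $\PP^3$ meets every member in a line. The resulting morphism of families preserves the Pl\"ucker bundle, so it is finite. Hence the fundamental set $\Phi$ cuts on $\PP^3$ the fundamental set of the induced foliation by lines.

In the first case of Theorem \ref{T:kummer}, $\Phi$ has a nondegenerate component of degree three and codimension two. Such a variety is a rational normal scroll, possibly a cone, and is defined by the minors of a $2\times 3$ matrix \cite{EH}. The fibers of the map in (2) cut the chords on a general $\PP^3$, so they are our planes.

In the second case, $\Phi$ has a linear component of codimension two or three which meets the general member in a subspace of codimension three in $\PP^n$. Hence the members lie in the hyperplanes of a pencil $s={\rm const}$. Inside a general such hyperplane they form a pencil, whose axis is defined over $\CC(s)$. This gives (1).
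\end{proof}

\section{Degenerate Foliations}\label{S:deg}

\subsection{Focal Points}
Let $\f$ have rank $r$, $2\le r<n$. Take a small $r$-dimensional polydisc $\Sigma$ transverse to $\G$ at a general point, with coordinates $(u_1,\dots,u_{r-1},t)$ in which $\f$ is $dt=0$. Let $\zeta:\Sigma\to V^*$ lift the Gauss map. The image $L_t\subset\PP(V^*)$ of a level set of $t$ is the \textit{dual leaf}. The plane of $\G$ through $\sigma\in\Sigma$ is
\[
\Lambda_\sigma=\{p\ :\ \langle p,\zeta\rangle=\langle p,\zeta_{u_i}\rangle=0\ \text{ for all } i\},
\]
the set of hyperplanes tangent to $L_t$ at $\sigma$. For $p\in\Lambda_\sigma$ put $q_p=(\langle p,\zeta_{u_iu_j}\rangle)$. The \textit{focal points} of the leaf in $\Lambda_\sigma$ form the divisor $\det q_p=0$.

\begin{theorem}\label{T:focal}
Let $\sigma$ be general and let $p$ be a general point of any component of this divisor. Then the hyperplane $p$ is tangent to $L_t$ along a curve through $\sigma$.
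\end{theorem}

For $n=4$ the corresponding fact is derived in \cite{Fa} from a result of De Poi.

\begin{proof}
Let $\pi$ be the projection to $\PP^n$ from the bundle with fibers $\Lambda_\sigma$. It is injective over the regular points of $\G$. Its kernel at $(\sigma,p)$ consists of the vectors $e\in T_\sigma\Sigma$ with
\[
\langle p,\zeta_t\rangle\,dt(e)=0,\qquad \langle p,\partial_e\zeta_{u_i}\rangle=0\quad\text{for all } i.
\]
So the critical locus is $\langle p,\zeta_t\rangle\det q_p=0$; compare \cite[Theorem 3]{Fa}. Let $D$ be a component of $\det q_p=0$. By Lemma \ref{L:contract}, the kernel $N$ of $d(\pi|_D)$ at a general point is nonzero. It suffices to show that $N\cap\ker dt\neq0$, for then $(\pi,t)$ has positive dimensional fibers on $D$.

If $\langle p,\zeta_t\rangle$ does not vanish on $D$, then $N\subset\ker dt$. Otherwise $D=\{\langle p,\zeta_t\rangle=0\}$, and $N$ is the kernel of the full Hessian of $\langle p,\zeta\rangle$ on $\Sigma$. If $N\cap\ker dt=0$, then $N$ is complementary to $\ker dt$. The restriction $q_p$ of the Hessian to $\ker dt$ is then nondegenerate, a contradiction.
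\end{proof}

\subsection{Vertices}
The \textit{vertex} of a leaf is the annihilator $K\subset V$ of the span of the dual leaf. The leaf is a cone over a hypersurface in $\PP(V/K)$; we allow $K=0$. The next result extends the formula of \cite{CLn} quoted in the introduction.

\begin{proposition}\label{P:vertex}
If the vertex $K$ of the general leaf is constant, then $\f$ is a linear pull-back from $\PP(V/K)$. Otherwise $\f$ is a pencil $P_0+tP_1$. Let $U$ be the sum of the vertices $K_t$ of its general members, and let $y$ be coordinates on $V/U$. Then:
\begin{enumerate}
\item $P_0$ and $P_1$ have degree at most one on every coset of $U$;
\item $\dim V/U\ge2$, unless $\f$ is a pencil of hyperplanes;
\item if $\dim U/K_t=1$, then $P_0/P_1=(w_0+f_0(y))/(w_1+f_1(y))$, where $w_0,w_1$ are linear forms independent on $U$, and $f_0,f_1$ are rational and homogeneous of degree one.
\end{enumerate}
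\end{proposition}

\begin{proof}
The first assertion is clear. The span of the dual leaf is generated by $(A_0,\dots,A_n)$ and its iterated derivatives along rational vector fields tangent to $\f$. So $K$ is a rational function of the point, and if it is not constant it provides a rational first integral.

We then have $K_t=\{v:\partial_v(P_0+tP_1)=0\}$. For $v\in K_t$ and $v'\in K_{t'}$ with $t\ne t'$, the operator $\partial_v\partial_{v'}$ kills two members of the pencil, hence $P_0$ and $P_1$. By continuity the same holds for $t=t'$. This proves (1). An irreducible form of degree at most one on the cosets of a hyperplane is linear, which proves (2).

The differential of $P_0+tP_1$ along $U$ has the form $a(y)+tb(y)\in U^*$. In case (3) it spans the annihilator of $K_t$, which depends on $t$ but not on $y$. Hence $a=\kappa(y)w_0$ and $b=\kappa(y)w_1$ with $w_0,w_1$ constant and independent, and $P_i-\kappa w_i$ is a function of $y$.
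\end{proof}

\subsection{The Leaves in Rank Three}
Varieties with Gauss map of rank two are classified in \cite{AG,Pi}, and the occurrence of the Veronese surface below is a form of a theorem of Segre \cite{S2}. Theorem \ref{T:focal} allows a short direct argument.

\begin{proposition}\label{P:leaves}
Let $\f$ be degenerate of rank two or three. Near a general point, its leaves are of one of the following types:
\begin{enumerate}
\item[(a)] cones over curves in $\PP^2$ or surfaces in $\PP^3$;
\item[(b)] cones over joins of two germs of curves in $\PP^4$;
\item[(c)] unions of members of a foliation by $(n-2)$-planes on $\PP^n$;
\item[(d)] cones over the cubic $\det M=0$ in the $\PP^5$ of symmetric $3\times3$ matrices.
\end{enumerate}
In {\rm (a)}, {\rm (b)} and {\rm (d)} the projective space named is $\PP(V/K)$.
\end{proposition}

\begin{proof}
In rank two, Theorem \ref{T:focal} says that the dual leaf $L$ lies in its osculating plane, which gives (a). In rank three, let $u,v$ be coordinates on $L$, put $O_1=\langle\zeta,\zeta_u,\zeta_v\rangle$, and let $O_2$ be the span of the derivatives of order at most two. The forms $q_p$ make up a space $II$ of binary quadrics whose general member is nondegenerate.

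\smallskip
\textit{Suppose $\dim II=1$.} Choose coordinates with $II=\langle du\,dv\rangle$. Then $\zeta_{uu},\zeta_{vv}\in O_1$, so $O_2$ is constant. This gives (a).

\smallskip
\textit{Suppose $\dim II=2$.} We may take $II=\langle du^2,dv^2\rangle$ or $\langle du\,dv,dv^2\rangle$. In both cases the points $p$ with $q_p\in\CC\,dv^2$ form the annihilator of $W=O_1+\partial_uO_1$. Their curves of contact follow $\ker q_p$, so they are the $u$-curves. Hence $W$ does not depend on $u$.

In the first case $W'=O_1+\partial_vO_1$ is likewise independent of $v$. As $\zeta_{uv}\in O_1$, the space $O_2=W+W'$ is constant. The annihilators of $W'$ and $W$ are points $c(u)$ and $c'(v)$ of $\PP(V/K)=\PP^4$, and they span the annihilator of $O_1$. This gives (b).

In the second case $\zeta_{uu}=a\zeta+b\zeta_u+c\zeta_v$. Since $\zeta_{uuv}\in W$ and $\zeta_{vv}\notin W$, we get $c=0$. So the $u$-curves are lines, and the leaf is swept out by the dual $(n-2)$-planes. Conversely, the Gauss image of an $(n-2)$-plane contained in the leaf is a line in $L$. Its direction is a base point of $II$, hence is $\partial_u$. Thus the $(n-2)$-planes tangent to $\f$, which form an algebraic family, have exactly one member through a general point. This gives (c).

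\smallskip
\textit{Suppose $\dim II=3$.} Let $E$ be the space of functions $\langle p,\zeta\rangle$ on $L$. By Theorem \ref{T:focal} and the splitting lemma with parameters, every $s\in E$ which has a double point of Hessian rank one at $\sigma$ is a square $h^2$, with $h$ depending holomorphically on $(\sigma,s)$. For fixed $\sigma$ the curves $h=0$ have all tangent directions, so they fill an open set.

If $s_0\in E$ vanishes to order three at $\sigma$, then $h^2+\varepsilon s_0$ is a square for all $\varepsilon$. So $s_0$ vanishes on all these curves and is zero. Thus $\dim E=6$.

Let $h_1^2,h_2^2\in E$ have zero curves meeting transversally at $\sigma$, and let $s\in E$ have the $2$-jet of $h_1h_2$. Then $h_1^2+2as+a^2h_2^2$ is a square $h_a^2$. Differentiating in $a$ shows that the discriminant $s^2-h_1^2h_2^2$ vanishes on every curve $h_a=0$. Hence $h_1h_2\in E$. Now choose three such squares whose zero curves form a small triangle. The map $(h_1:h_2:h_3)$ is a local isomorphism at a vertex of the triangle, so the products $h_ih_j$ are a basis of $E$. Therefore $L$ is open in a Veronese surface, which gives (d).
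\end{proof}

Let $J=\{\lambda c(u)+\mu c'(v)\}\subset\PP^4$ be a join as in (b). Its tangent hyperplane along a ruling is $\nu=\det(c,c_u,c',c'_v,\,\cdot\,)$, and its second fundamental form is
\begin{equation}\label{E:II}
\lambda\,\nu(c_{uu})\,du^2+\mu\,\nu(c'_{vv})\,dv^2,\qquad \nu(c_{uu})\,\nu(c'_{vv})\ne0 .
\end{equation}
In particular neither curve is a line.

\begin{lemma}\label{L:join}
Let $\ell$ be a general ruling of $J$.
\begin{enumerate}
\item A fixed curve can meet $\ell$ only at $c(u)$ and $c'(v)$.
\item There is no rational field of isotropic directions in $TJ/T\ell$ along $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point as in (1) is common to a one-parameter family of rulings, so the parametrization of $J$ is not an immersion there. This forces $\lambda\mu=0$. For (2), use \eqref{E:II} and the fact that $\lambda/\mu$ is not a square in $\CC(\lambda/\mu)$.
\end{proof}

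\section{Foliations of Rank Three}\label{S:three}

\subsection{The Examples}\label{Su:ex}
Each example is a dominant rational map $\phi$ from $\PP^n$. It stands for all foliations $\phi^*\eta$, where $\eta$ is any codimension one foliation on the target. When $\phi$ is a single function, it stands for the foliation with first integral $\phi$.

The letters $x_i,y_i,w,w_i,m_{ij}$ denote linear forms. They need not be independent, provided that the formula makes sense and $\phi$ is dominant. The functions $f,f_i,\xi_i,\chi_i$ are rational and homogeneous of degree one, possibly zero. The functions $a_i,b_i,g_i,h$ are rational in one variable. We put
\[
s=y_1/y_0,\qquad X_i=x_i+\xi_i(y_0,y_1).
\]

\subsubsection{Cones}
\begin{gather}
(x_0:x_1:x_2:x_3),\tag{C1}\\
\frac{w_0+f_0(y_0,y_1,y_2)}{w_1+f_1(y_0,y_1,y_2)}.\tag{C2}
\end{gather}
The leaves are cones over surfaces in $\PP^3$.

\subsubsection{Joins with a fixed curve}
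\begin{gather}
(X_0:X_1:X_2),\tag{J1}\\
\big(y_0:y_1:w+f(X_0,X_1)\big),\tag{J2}\\
\Big(y_0:y_1:\frac{X_0X_2-X_1^2}{X_2-2h(s)X_1+h(s)^2X_0}\Big).\tag{J3}
\end{gather}
On $\PP^4$ the fibers are cones over a fixed curve. This curve is respectively $X_0=X_1=X_2=0$, the plane curve $y_0=y_1=w+f(x_0,x_1)=0$, and the conic $y_0=y_1=x_0x_2-x_1^2=0$. A leaf is its join with a curve of vertices.

\subsubsection{Pencils of joins}
A general point of $\PP^3$ lies on one chord of the twisted cubic. So we can write $y_i=\lambda u^i+\mu v^i$, $0\le i\le3$, uniquely up to exchanging $(\lambda,u)$ and $(\mu,v)$. For $g\in\CC(u)$ put
\[
g^{\pm}(y_0,\dots,y_3)=\lambda g(u)\pm\mu g(v).
\]
Then $g^+$ and $(g^-)^2$ are rational in $y$. We consider
\begin{gather}
\frac{w_0+f_0(X_0,X_1)+\chi_0(y_0,y_1)}{w_1+f_1(X_0,X_1)+\chi_1(y_0,y_1)},\tag{J4}\\
\frac{w_0+g_0^+}{w_1+g_1^+},\tag{J5}\\
\Big(\frac{w+g_0^+}{g_1^-}\Big)^2.\tag{J6}
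\end{gather}
The hypersurface $w+f(X_0,X_1)+\chi(y)=0$ is the join of $\{y=0,\ w=-f(x)\}$ and $\{x=-\xi(y),\ w=-\chi(y)\}$. The hypersurface $w+g^+=0$ is the secant variety of the graph of $-g$ over the twisted cubic. So the leaves of (J4) and (J5) are cones over joins. The level $\theta^2$ of (J6) is the join of the graphs of $-g_0\pm\theta g_1$.

For the next two examples let $(x,x')$ be coordinates on $\CC^3\oplus\CC^3$, and let $Q(x)=x_0x_2-x_1^2$, with polar form $Q(x,x')$. Take the function
\begin{align}
Q(x)/Q(x')\quad&\text{on the quadric } \{Q(x,x')=0\}\subset\PP^5,\tag{J7}\\
Q(x)/(x_0x_0')\quad&\text{on the quadric } \{Q(x)=Q(x')\}\subset\PP^5.\tag{J8}
\end{align}
Transport it to $\PP^4$ by projecting the quadric from any of its points, and substitute linear forms for the five coordinates. The level sets on the quadric are
\[
Q(x+\theta x')=Q(x-\theta x')=0\qquad\text{and}\qquad
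x_0(x_2-tx_0')-x_1^2=x_0'(x_2'-tx_0)-x_1'^2=0 .
\]
Each is a join of two conics, and so is its projection.

\subsubsection{Determinantal cubics}
For a symmetric matrix $M=(m_{ij})_{0\le i,j\le2}$ take
\begin{equation}
\frac{\det M}{w\,(m_{11}m_{22}-m_{12}^2)}.\tag{D}
\end{equation}
The level $t$ is obtained from $\det M=0$ by replacing $m_{00}$ with $m_{00}-tw$. Its dual is a Veronese surface.

\subsubsection{Bands}
\begin{gather}
\Big(s,\ \frac{\sum a_i(s)z_i}{\sum b_i(s)z_i}\Big),\tag{B1}\\
(x_1y_2-x_2y_1:x_2y_0-x_0y_2:x_0y_1-x_1y_0).\tag{B2}
\end{gather}
The leaves are swept out by $(n-2)$-planes, so their second fundamental forms vanish on a hyperplane.

\medskip

When the linear forms are independent, the descriptions above show that in all thirteen examples the second fundamental forms of the leaves have rank at most two. This bound is inherited by pull-backs under linear maps. Hence every example has rank at most three.

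\subsection{Joins on $\PP^4$}
This is the main step of the classification.

\begin{proposition}\label{P:joins}
A foliation $\f$ of rank three on $\PP^4$ with leaves of type {\rm (b)} is one of {\rm (J1)--(J8)} or {\rm (D)}. If the leaves are secant varieties of irreducible algebraic curves, these curves sweep out a nondegenerate cubic surface.
\end{proposition}

The proof occupies this subsection. Let $B$ be a smooth projective model of the family of lines of $\G$, let $\Lambda\to B$ be the tautological $\PP^1$-bundle, and let $\pi:\Lambda\to\PP^4$ be the birational projection. Locally the leaves are joins of curves $C_t$ and $C'_t$, and $\pi$ is
\begin{equation}\label{E:param}
(\lambda:\mu,\,u,v,t)\longmapsto\lambda c(u,t)+\mu c'(v,t).
\end{equation}
Its Jacobian is
\[
\lambda\mu(\lambda A+\mu A'),\qquad A=\nu(c_t),\quad A'=\nu(c'_t).
\]

We say that $C_t$ \textit{moves} if $c_t\notin\langle c,c_u\rangle$. This is equivalent to $A\not\equiv0$. Indeed, by \eqref{E:II} the projection of $C'_t$ from a tangent line of $C_t$ is a plane curve other than a line, so its tangents are not concurrent. As the Jacobian is nonzero, we may assume that $C_t$ moves.

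Let $D$ and $D'$ be the components of the ramification divisor containing $\mu=0$ and $\lambda=0$, and put $T=\pi(D)$, $T'=\pi(D')$. Then $D$ has multiplicity one and $T$ is a surface. If $C'_t$ is fixed, $D'$ has multiplicity two. If $C_t'$ moves, possibly $D=D'$, and there is a further component $D''=\{\lambda A+\mu A'=0\}$ of multiplicity one. It differs from $D$ and $D'$, because $\pi$ immerses the leaves of $\pi^*\f$ at its general point. By Lemma \ref{L:blowup},
\begin{equation}\label{E:unique}
\pi(D'')\neq T,\qquad\text{and}\qquad T=T'\ \Rightarrow\ D=D'.
\end{equation}
All other components of the ramification divisor are unions of fibers of $\Lambda\to B$.

From now on $t$ is general, $p$ is a general point of $C_t$, and $\Pi_p$ is the tangent plane of $T$ at $p$. By Lemma \ref{L:blowup}, the lines parametrized by $D\cap\pi^{-1}(p)$ form an irreducible cone $F_p$. Moreover $\ell\mapsto\langle\ell,\Pi_p\rangle$ maps them birationally onto the pencil of hyperplanes through $\Pi_p$.

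The cone $F_p$ contains $C'_t$, and it is not a plane, by \eqref{E:II}. So $C_t'$ lies on two distinct such cones and is algebraic. We keep the name $C'_t$ for its Zariski closure, and call its degree $d'$. By Lemma \ref{L:join}(1), $C_t'$ is birational to the set of lines of $F_p$. Therefore
\begin{equation}\label{E:bir}
\text{the projection from $\Pi_p$ maps $C'_t$ birationally onto $\PP^1$.}
\end{equation}
Let $E_p$ be the base divisor of this projection on the normalization of $C'_t$. Its degree is $d'-1\ge1$.

\begin{claim}\label{C:lines}
If $q\in C'_t\cap\Pi_p$ and $q\ne p$, then the line $pq$ lies in $T$.
\end{claim}

\begin{proof}
If $C'_t$ moves, then by symmetry both curves are algebraic, $\f$ is a pencil, and the $C'_t$ form an algebraic family. So in any case we may let $v$ in \eqref{E:param} run over the whole normalization of $C'_t$. Near the line $pq$ this parametrization is generically injective.

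Since $p$ is general, $(p,q)$ lies on a germ of hypersurface $\Delta$ in the $(u,v,t)$-space, dominating the $(u,t)$-plane, along which $c'\in\langle c,c_u,c_t\rangle$. Thus $A=0$ on $\Delta$. If $A'\not\equiv0$ on $\Delta$, the closure of the graph $\mu/\lambda=-A/A'$ contains $\{\mu=0\}\times\Delta$. Then $\pi(D'')=T$, contrary to \eqref{E:unique}. Hence $\PP^1\times\Delta$ is critical. By Lemma \ref{L:contract} its image is a surface. This surface contains an open subset of $T$, so it lies in $T$.
\end{proof}

\begin{claim}\label{C:three}
One of the following holds.
\begin{enumerate}
\item[$(\alpha)$] $T$ is a plane.
\item[$(\beta)$] $T$ is a nonplanar cone with vertex $o$, and $C'_t$ is a plane curve through $o$ which projects birationally from $o$.
\item[$(\gamma)$] $E_p$ varies with $p\in C_t$, the curve $C'_t$ lies in $T$, and $T$ spans $\PP^4$.
\end{enumerate}
\end{claim}

\begin{proof}
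Suppose $T$ is not a plane. The general fibers of its Gauss map are points or lines, so $\Pi_p$ varies with $p\in C_t$. If $E_p$ varies too, then $C'_t\subset T$ by Claim \ref{C:lines}. As $C_t\cup C'_t$ spans $\PP^4$, we get $(\gamma)$.

If $E_p$ is constant, the linear forms vanishing on $\Pi_p$ restrict to the fixed pencil $H^0(\mathcal O(1)(-E_p))$. So $\Pi_p$ cuts on $\langle C'_t\rangle$ a fixed subspace $N$ of codimension two. It is not a plane, since $\Pi_p$ varies. If it were a line, all tangents of $C_t$ would meet it. The projection of $C_t$ from $N$, and hence $\Pi_p=\langle N,p\rangle$, would then be constant. So $N$ is a point $o$, the curve $C'_t$ is planar, and $o\in C'_t$ because $E_p\neq0$. By Claim \ref{C:lines}, $T$ is the cone over $C_t$ with vertex $o$.
\end{proof}

A ruled surface spanning $\PP^4$ has a single line through a general point. It is a cone, the tangent developable of a nondegenerate curve, or a nondevelopable scroll.

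\begin{claim}\label{C:conic}
In case $(\gamma)$, suppose that $T$ is ruled, and let $R$ be the ruling through $p$. If all hyperplanes through $R$ contain the divisor $E_p$, then $C'_t$ is a conic.
\end{claim}

\begin{proof}
Since $h^0(\mathcal O(1)(-E_p))=2$, some hyperplane through $R$ contains $C'_t$. This holds for general $R$, and $T$ spans $\PP^4$, so $C'_t$ is planar. By \eqref{E:bir} it has a variable point of multiplicity $d'-1$. Hence $d'=2$.
\end{proof}

\paragraph{\textbf{Case (I): the curve $C'_t=C'$ is fixed.}}
Congruences with a fundamental curve were studied by Marletta \cite{Mar} and De Poi \cite{Dep}; we derive what we need directly. Here $\G$ consists of the lines joining $T$ to $C'$, and $\f$ is tangent to the cones $F_p$. It suffices to identify these cones with the fibers of (J1), (J2) or (J3).

In case $(\alpha)$ write $T=\{y_0=y_1=0\}$. By \eqref{E:bir}, $C'$ is a graph $x=-\xi(y)$. This is (J1).

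In case $(\gamma)$, Claim \ref{C:lines} shows that $T$ is ruled by lines meeting $C'$. We prove that $C'$ is a conic.

The surface $T$ is not a cone. Otherwise a general point $x$ would lie in the plane of two general rulings. Joining $x$ to a point of $C'$ on either ruling would give two lines of $\G$.

Nor is $T$ a tangent developable. By Lemma \ref{L:blowup} applied to $D'$, the projection of $T$ from a general tangent of $C'$ is birational onto $\PP^2$. So the rulings project to a pencil of lines, whereas the tangents of a nondegenerate plane curve are not concurrent.

So $T$ is nondevelopable. As $p$ moves on a general ruling $R$, the divisor $E_p$ is supported on the finite set $R\cap C'$, hence is constant. The hyperplanes containing the various $\Pi_p$ span all hyperplanes through $R$. Thus Claim \ref{C:conic} applies.

In both cases $(\beta)$ and $(\gamma)$, therefore, $C'$ lies in a plane $\{y_0=y_1=0\}$, and a general ruling $R$ of $T$ meets $C'$ at a point $o(R)$ from which $C'$ projects birationally. The lines joining $R$ to $C'$ fill the hyperplane spanned by $R$ and $C'$. Only one line of $\G$ passes through a general point, so a general hyperplane $s={\rm const}$ contains only one such ruling. This ruling is then spanned by $o(R)$ and a point $(-\xi(y),y)$, and both depend rationally on $s$.

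In case $(\beta)$ we write $C'$ as $w+f(x_0,x_1)=0$ and obtain (J2). In case $(\gamma)$ we write $C'$ as $Q(x)=0$ and $o(R)=(1,h,h^2)$. The cones are $Q(X-\kappa y_0\,o(R))=0$, and solving for $\kappa$ gives (J3).

\medskip

\paragraph{\textbf{Case (II): both curves move.}}
Now $\f$ is a pencil $M_t$, and we may assume that $t$ is a morphism on $B$. Since $F_p$ is irreducible, $t$ induces a rational function on $T$. Its general level is $C_t$ if $D\ne D'$, and $C_t\cup C'_t$ if $D=D'$. Thus the irreducible curves $C_t$ form a fibration of $T$, whose parameter we call $\theta$. Likewise we have $\theta'$ on $T'$, and the assignment $C_t\mapsto C_t'$ is an isomorphism $\theta'=\iota(\theta)$. If $T=T'$, then $\iota$ is the identity or an involution.

\begin{claim}\label{C:cones}
Suppose that $T$ and $T'$ are cones, possibly planes, with a common vertex $o$ and bases $\Gamma,\Gamma'\subset\PP^3$. Suppose that $C_t,C'_t$ project birationally onto $\Gamma,\Gamma'$, and that either
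\begin{enumerate}
\item $\Gamma$ is a line and $\Gamma'$ projects birationally from $\Gamma$, or
\item $\Gamma=\Gamma'$ is a twisted cubic.
\end{enumerate}
Then $\f$ is {\rm (J4)} in the first case, and {\rm (J5)} or {\rm (J6)} in the second.
\end{claim}

\begin{proof}
The parameters $\theta,\theta'$ restrict to projective coordinates on general rulings $R\subset T$ and $R'\subset T'$. The lines joining the point $\theta$ of $R$ to the point $\iota(\theta)$ of $R'$ belong to $\G$. So they form a pencil in the plane $\langle R,R'\rangle$, whose center is on neither ruling. The member through $o$ shows that $\iota$ sends the coordinate of $o$ on $R$ to its coordinate on $R'$. As $R$ and $R'$ are independent, both coordinates are constant, and we take them to be $\infty$.

Let $w$ be a linear form not vanishing at $o$. The curves are then graphs $w=-(g_0+\theta g_1)$ over $\Gamma$, and similarly over $\Gamma'$. In case (1) we may take $\theta'=\theta$, and we get (J4) with $w_1=0$. In case (2) we may take $\iota(\theta)=\pm\theta$, and we get (J5) with $w_1=0$, or (J6).
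\end{proof}

Claim \ref{C:three} applies to both $T$ and $T'$. We cannot have $(\beta)$ for $T$ and $(\gamma)$ for $T'$. Indeed, $T=T'$ would then contain the cone over $C'_t$ with vertex $o$, which is a plane. Up to symmetry three cases remain.

\medskip

\paragraph{\textbf{Case (II.a): $T$ is a plane.}}
By \eqref{E:bir}, a general hyperplane $H\supset T$ meets $C'_t$ in one point off $T$. So the leaves of $\f|_H$ are cones over the curves $C_t$, with moving vertex. By Proposition \ref{P:vertex}(1),(2), the vertices fill a line $R$, and the equations of the cones have degree one along $R$. Hence $C_t$ passes through $o=R\cap T$ and projects birationally from it. The curves $C_t$ have finitely many common points, so $o$ does not depend on $H$. Thus $T'$ is a cone with vertex $o$, and Claim \ref{C:cones}(1) applies.

\medskip

\paragraph{\textbf{Case (II.b): $T$ and $T'$ both satisfy $(\beta)$.}}
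Their vertices $o,o'$ are distinct, because $T'$ is not a plane. They span distinct hyperplanes, each containing $o$ and $o'$. Choose coordinates $(w:w':m:z:z')$ in which $o,o'$ are the first two coordinate points, and
\[
T=\{z'=0,\ w'=f(m,z)\},\qquad T'=\{z=0,\ w=g(m,z')\}.
\]
Here $f$ and $g$ are rational, homogeneous of degree one, and not linear.

The curve $C_t$ is cut on $T$ by $w=l_t(m,z)$ with $l_t$ linear. Since $t$ is a projective coordinate on each general ruling, the forms $l_t$ describe an affine line $l+\tau\alpha$, where $\tau$ is a M\"obius function of $t$. The same holds on $T'$. After linear changes of $w,w'$ and affine changes of the parameters, $C_t$ and $C'_t$ are cut by
\[
w=\tau\alpha(m,z),\qquad w'=\tau'\beta(m,z'),\qquad\text{with }\ \tau\tau'=1\ \text{ or }\ \tau'=\tau .
\]
Their join is parametrized by
\[
m=m_1+m_2,\qquad w=\tau\alpha(m_1,z)+g(m_2,z'),\qquad w'=f(m_1,z)+\tau'\beta(m_2,z').
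\]
For a general point these equations have exactly one solution $(m_1,\tau)$. Fix general $m,z,z'$, and regard $\alpha,\beta,f,g$ as functions of $m_1$. Then $f$ and $g$ have no common finite pole.

If $\tau\tau'=1$, elimination gives $(w-g)(w'-f)=\alpha\beta$. So the map $m_1\mapsto(1:f:g:fg-\alpha\beta)$ has degree one. Then $f$ and $g$ are M\"obius functions with the same pole. Hence they are linear, a contradiction.

If $\tau'=\tau$, elimination gives $\beta w-\alpha w'=k$, where $k=\beta g-\alpha f$. So $m_1\mapsto(\alpha:\beta:k)$ has degree one. We claim that $k$ is a polynomial of degree at most one. This is clear if $\alpha/\beta$ is nonconstant. Otherwise $\alpha$ and $\beta$ are multiples of $z$ and $z'$, and $k$ is a M\"obius function. Suppose that it has a finite pole, say a pole of $f$. Then $g$ is a polynomial of degree at least two. So $\partial k/\partial m=\beta\,\partial g/\partial m_2$ is unbounded as $m_1\to\infty$, although $k$ is regular there. This proves the claim.

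It follows that $\partial^2(\alpha f)/\partial m_1^2=\partial^2(\beta g)/\partial m_2^2$. The two sides involve disjoint variables, so they are constant. Thus $\alpha f$ and $\beta g$ are quadratic forms, not divisible by $\alpha$ and $\beta$ respectively. We can therefore write
\[
\alpha w'-\alpha f=Q(x),\qquad \beta w-\beta g=Q(x'),\qquad x_0=\alpha,\quad x_0'=\beta,
\]
where $x$ and $x'$ are linear coordinates on the spaces $(m_1,z,w')$ and $(m_2,z',w)$. The equations become $Q(x)=Q(x')=\tau x_0x_0'$. This quadric projects birationally to $\PP^4$, so the center of projection lies on it. This is (J8).

\medskip

\paragraph{\textbf{Case (II.c): $T$ and $T'$ both satisfy $(\gamma)$.}}
Then $T=T'$ and $D=D'$. We first show that $T$ is ruled.

The tangent hyperplanes of $M_t$ along the lines of $F_p$ vary, so $M_t$ is singular along $C_t$. By Bertini's theorem, $T$ lies in the base locus of the pencil. Hence $t$ takes all general values on $\pi^{-1}(p)$. So some divisor of $\Lambda$ maps onto $T$ with fibers on which $t$ is nonconstant. It is a ramification divisor different from $D$, and it is different from $D''$ by \eqref{E:unique}. Therefore it is a union of lines of $\G$, and $T$ is ruled.

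Let $R$ be the ruling through $p$. By Claim \ref{C:lines}, $E_p$ is supported on $R$.

\smallskip

\paragraph{\textbf{(i)}} \textit{$T$ is a cone over a curve $\Gamma\subset\PP^3$.} By \eqref{E:bir}, $C'_t$ projects birationally onto $\Gamma$, and $\Gamma$ projects birationally from a general tangent line. By symmetry $C_t$ also projects birationally onto $\Gamma$. The general tangent meets $\Gamma$ nowhere else. Indeed, a second intersection would vary with $p$, and would give a point of $E_p$ off $R$. So $\deg\Gamma=3$, and Claim \ref{C:cones}(2) applies.

\smallskip

In the two remaining cases, $C'_t$ meets $R$ transversally in $a\ge1$ points, all of them general on $T$.

\smallskip

\paragraph{\textbf{(ii)}} \textit{$T$ is a nondevelopable scroll.} At a point $q\ne p$ of $C'_t\cap R$ the tangent plane of $T$ differs from $\Pi_p$. So $q$ has multiplicity one in $E_p$.

Suppose $C_t\ne C'_t$. By Claim \ref{C:conic} both curves are conics, and $a=1$. So $T$ is parametrized birationally by forms of degree two in the parameter of the rulings and of degree one in $\theta$. In other words, it is a projection from a point of the surface
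\[
\{(\theta e,e)\ :\ Q(e)=0\}\subset\PP^5.
\]
Take $\iota(\theta)=-\theta$. In $\PP^5$, the join of the conics $\pm\theta$ is $Q(x\pm\theta x')=0$, and these joins sweep out the quadric $Q(x,x')=0$. As only one line of $\G$ passes through a general point, the quadric projects birationally. This is (J7).

Suppose $C_t=C'_t$. The only asymptotic direction of a nondevelopable scroll spanning $\PP^4$ is the ruling. So $p$ has multiplicity two in $E_p$, and $d'=a+2$. Hence the projection from $R$ maps $C_t$ birationally onto a conic. The $a$ points on another general ruling go to distinct collinear points, so $a\le2$. Since $C_t$ spans $\PP^4$, we get $a=2$ and $d'=4$.

Thus $T$ is the union of the chords joining the pairs of an involution on a rational normal quartic, that is, a smooth cubic scroll. Identify it with the image of the Veronese surface $\{{\rm rank}\,M=1\}$ under the projection which forgets $m_{00}$. The quartics on $T$ bisecant to the rulings are the images of the hyperplane sections $m_{00}=l$, with $l$ linear in the other entries. So $M_t$ is $\det M=0$ with $m_{00}=l_t$. Two such cubics differ by $w\,(m_{11}m_{22}-m_{12}^2)$, with $w$ linear. This is (D).

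\smallskip

\paragraph{\textbf{(iii)}} \textit{$T$ is the tangent developable of a curve $\gamma(s)$.} We show that this is impossible. The plane $\Pi_p$ is an osculating plane of $\gamma$. At each of the $a$ points, $C'_t$ has contact two with this plane and three with the osculating hyperplane. So $3a\le d'=2a+1$, whence $a=1$ and $d'=3$. In particular $C_t\ne C'_t$, and we take $\iota(\theta)=-\theta$. The function $\theta$ is a projective coordinate on each general ruling. Its value $\theta_0$ at the point $\gamma(s)$ is not constant, since otherwise $\gamma$ would lie in a limit of cubic curves.

Near a general point of $T$ we use the coordinates $(s,b,X,Y)$ defined by
\[
\gamma(s)+b\gamma'(s)+X\gamma'''(s)+Y\gamma''''(s).
\]
A point on a line of $\G$ is
\[
\lambda\big(\gamma(u)+e\gamma'(u)\big)+\mu\big(\gamma(v)+e'\gamma'(v)\big),\qquad\lambda+\mu=1,
\]
where $e=e(u,\theta)$ and $e'=e(v,-\theta)$. Put $\varepsilon=v-u$, $k=\lambda e$ and $k'=\mu e'$. In the Taylor expansion at $s$, the coefficients of $\gamma'$ and $\gamma''$ give $b=k+k'+O(\varepsilon)$ and $k(u-s)+k'(v-s)=O(\varepsilon^2)$. The next two coefficients then give
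\[
X=\frac{kk'}{2b}\,\varepsilon^2+O(\varepsilon^3),\qquad Y=\frac{kk'(k-k')}{6b^2}\,\varepsilon^3+O(\varepsilon^4).
\]
Let $\theta_1$ be the coordinate of $\gamma+b\gamma'$ on its ruling. At $\varepsilon=0$, invariance of the cross-ratio yields
\[
\frac{Y^2}{X^3}=\frac{2(\rho-1)^2}{9b\rho},\qquad
\rho=\frac{k}{k'}=-\frac{e\,(e'-b)}{e'(e-b)}=-\frac{(\theta-\theta_0)(\theta+\theta_1)}{(\theta+\theta_0)(\theta-\theta_1)}.
\]
For general $(s,b)$ we have $\theta_0\ne0,\infty$, so $Y^2/X^3$ has degree four in $\theta$. Hence
\[
(s,b,\theta,\varepsilon)\longmapsto(s,b,Y^2/X^3,Y/X)
\]
is a local isomorphism at four points with the same image. So the points of an open subset of $\PP^4$ have at least four representations $(\lambda,u,v,\theta)$. But a general line of $\G$ accounts for only two, namely $(u,v,\theta)$ and $(v,u,-\theta)$. This is a contradiction.

\smallskip

All cases are now covered. The equality $C_t=C'_t$ occurred only in (i) and in the second part of (ii), where $T$ is a nondegenerate cubic. This proves Proposition \ref{P:joins}. \qed

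\subsection{Classification Theorem}
We need one more lemma, on joins which are graphs.

\begin{lemma}\label{L:graph}
Let $F$ be rational and homogeneous of degree one on $\CC^4$, and suppose that its graph $w+F=0$ is locally a join as in {\rm (b)}. The kernels of $\Hess F$ define a foliation by lines $\mathcal H$ on $\PP^3$, and
\[
F=g^+\qquad\text{or}\qquad F=f(X_0,X_1)+\chi(y_0,y_1).
\]
The alternative, the coordinates and the functions $\xi_i$ depend only on $\mathcal H$.
\end{lemma}

\begin{proof}
The second fundamental form of the graph is $\Hess F$, so the rulings project to the lines of $\mathcal H$. The points $c(u)$ and $c'(v)$ project to two distinct fundamental points. By Theorem \ref{T:kummer}, $\mathcal H$ consists of the chords of a twisted cubic, or of the lines joining a line $y=0$ to a curve $x=-\xi(y)$. The function $F$ is linear on each general line. Its value at one fundamental point depends rationally on the pair of points. This value is determined by $c(u)$ alone, or by $c'(v)$ alone, so it does not depend on the other point. This gives the two formulas.
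\end{proof}

\begin{theorem}\label{T:main}
A codimension one foliation $\f$ on $\PP^n$, $n\ge3$, has rank at most three if and only if it is one of the thirteen examples of \S\ref{Su:ex}. In particular, for $n=4$ these are exactly the degenerate foliations.
\end{theorem}

\begin{proof}
We saw that the examples have rank at most three. Conversely, foliations on $\PP^3$ and pencils of hyperplanes are of the form (C1). So let $n\ge4$, let the rank be two or three, and consider the four types of Proposition \ref{P:leaves}.

\medskip

\paragraph{\textbf{Type (a).}} Apply Proposition \ref{P:vertex}. A constant vertex gives (C1). If the vertex moves and $\dim V/U=2$, then $P_0/P_1$ has the form of the second component of (B1). If $\dim V/U=3$, then $\dim U/K_t=1$ and we get (C2).

\medskip

\paragraph{\textbf{Type (b).}} If the vertex is constant, we apply Proposition \ref{P:joins}. Suppose that it moves, and let $N_t\subset\PP(V/K_t)=\PP^4$ be the base of the cone $M_t$.

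Assume $\dim U/K_t\ge2$, and choose a line in $\PP(U/K_t)$. By Proposition \ref{P:vertex}(1), through a general point of $N_t$ passes a line of $N_t$ which meets the chosen line and depends rationally on the point. It is isotropic for the second fundamental form, so it is the ruling, by Lemma \ref{L:join}(2). Then Lemma \ref{L:join}(1) shows that one of the two curves is a line, a contradiction.

So $\dim U/K_t=1$. The first integral is $(w_0+F_0)/(w_1+F_1)$ with $F_0,F_1$ functions on $\CC^4$, and $N_t$ is the graph of $F_0+tF_1$. At a general point $y$, the forms $\Hess(F_0+tF_1)$ define a pencil of singular conics in $\PP(\CC^4/\CC y)$, of general rank two. If their singular point moved, they would have a unique common line. That line would depend rationally on $y$, contrary to Lemma \ref{L:join}(2). Hence the foliation $\mathcal H$ of Lemma \ref{L:graph} does not depend on $t$. For fixed $\mathcal H$ the functions of the form given there make up a vector space, which therefore contains $F_0$ and $F_1$. This gives (J4) or (J5).

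\medskip

\paragraph{\textbf{Type (c).}} Proposition \ref{P:ran} gives (B1) or (B2).

\medskip

\paragraph{\textbf{Type (d).}} Here $\f$ is a pencil of cubics $M_t$. The singular locus $S_t$ of $M_t$ is a cone over a Veronese surface. It determines $M_t$, so the $S_t$ sweep out an irreducible variety $Z$ of codimension two. On a general $\PP^4$ the leaves cut secant varieties of rational normal quartics. By Proposition \ref{P:joins}, $Z$ is nondegenerate of degree three. Hence it is a rational normal scroll, possibly a cone, and is cut out by quadrics \cite{EH}.

These quadrics contain the nondegenerate cone $S_t$, so they are singular along $\PP(K_t)$. Thus $Z$ is a cone over a three-dimensional scroll $Z_t\subset\PP(V/K_t)$ containing the Veronese surface. The planes of $Z_t$ cut conics on this surface, one through a general point. These conics correspond to a pencil of lines in $\PP^2$, so they have a common point $o$. Hence $Z_t$ is the cone with vertex $o$ over the projection of the Veronese surface from $o$. Therefore $Z$ is a cone over a smooth cubic scroll $S\subset\PP^4$.

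Write $M_t=\{\det M=0\}$ so that $o$ is the matrix whose only nonzero entry is $m_{00}$. The other five entries identify $S$ with the standard scroll, which is the blow-up of $\PP^2$ at $o$. Its automorphisms come from congruences of $M$ fixing $o$. So these five entries may be chosen independent of $t$, and only $m_{00}$ varies. Two members of the pencil then differ by $w\,(m_{11}m_{22}-m_{12}^2)$. This is (D).
\end{proof}

\begin{corollary}
Let $\f$ have rank at most three, and suppose that it is not tangent to a foliation by $(n-2)$-planes. Then $\f$ is a linear pull-back from $\PP^k$ with $k\le6$, and this bound is optimal. If $\f$ has no rational first integral, we may take $k\le4$.
\end{corollary}

\begin{proof}
Count the linear forms in the examples. In (D) with seven independent forms the vertex is a moving point, so $\f$ is not a linear pull-back from $\PP^5$. Its dual leaves contain no lines, so it is not tangent to a foliation by $(n-2)$-planes.
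\end{proof}

\section{Rational Functions with Degenerate Hessian}\label{S:hess}

For a rational function $u$ on $\CC^m$ put $F(z)=z_0\,u(z_1/z_0,\dots,z_m/z_0)$. Then $F$ is homogeneous of degree one, and the Hessians of $u$ and $F$ have the same rank.

\begin{theorem}\label{T:hess}
The Hessian of $u$ has rank at most two if and only if, in the notation of \S\ref{Su:ex} and up to adding a linear form, $F$ is one of the following:
\begin{enumerate}
\item $f(y_0,y_1,y_2)$;
\item $f(X_0,X_1)+\chi(y_0,y_1)$;
\item $g^+(y_0,y_1,y_2,y_3)$;
\item $\sum (r_i\circ\phi)\,z_i$, where $\phi$ is {\rm (B1)} or {\rm (B2)} and the $r_i$ are rational functions on its target;
\item $\det M/(m_{11}m_{22}-m_{12}^2)$.
\end{enumerate}
For $m=3$ these are all the rational solutions of $\det\Hess u=0$.
\end{theorem}

\begin{proof}
The second fundamental form of the graph $N=\{w+F=0\}\subset\PP^{m+1}$ is $\Hess F$. So the functions listed have rank at most two, by the descriptions in \S\ref{Su:ex}.

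Conversely, we may assume that $m\ge3$ and that $F$ is not linear. The foliation with first integral $(w+F)/z_0$ has its general leaves projectively equivalent to $N$. So it has rank two or three, and Proposition \ref{P:leaves} applies to $N$.

In type (c), the linear spaces in $N$ project to a foliation by $(m-2)$-planes on $\PP^m$, and $F$ is linear on each general member. Proposition \ref{P:ran} gives (4).

In the other types, the vertex of $N$ consists of the vectors $(a,v)$ with $\partial_vF=-a$. After adding a linear form to $F$ and passing to the quotient, we may assume that the vertex is zero. Type (a) then gives (1), and type (b) gives (2) or (3) by Lemma \ref{L:graph}. In type (d), the point $z=0$ is a double point of the cubic $N$, hence a matrix of rank one. So we may assume that $w$ occurs only in $m_{00}$, which gives (5).
\end{proof}

\end{document}
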